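\documentclass{article}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage{hyperref}
\renewcommand{\Re}{\operatorname{Re}}
\newcommand{\p}{\partial}
\newcommand{\C}{\mathbb C}\newcommand{\R}{\mathbb R}\newcommand{\Z}{\mathbb Z}
\newcommand{\T}{\mathbb T}\newcommand{\E}{\mathbb E}\newcommand{\IP}{\mathbb P}
\newcommand{\aA}{\mathcal A}\newcommand{\DD}{\mathcal D}\newcommand{\EE}{\mathcal E}
\newcommand{\GG}{\mathcal G}\newcommand{\HH}{\mathcal H}\newcommand{\KK}{\mathcal K}
\newcommand{\LL}{\mathcal L}\newcommand{\NN}{\mathcal N}\newcommand{\PP}{\mathcal P}
\newcommand{\RR}{\mathcal R}\newcommand{\scH}{\mathscr H}
\newcommand{\ee}{\mathsf e}\newcommand{\gd}{\mathfrak d}\newcommand{\slt}{\mathfrak{sl}_2}
\newcommand{\diver}{\operatorname{div}}\newcommand{\dist}{\operatorname{dist}}
\newtheorem*{mta}{Theorem A}
\newtheorem*{mtb}{Theorem B}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
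\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\begin{document}
\title{Symmetry is the only obstruction to mixing for the complex Ginzburg--Landau equation with a finite-dimensional bounded noise}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study the quintic complex Ginzburg--Landau (CGL) equation on~$\T^3$ with a bounded noise ranging in an arbitrary finite-dimensional real space of smooth functions. Without any saturation hypothesis, we prove exponential mixing on the space of functions that share the symmetries of the noise. In particular, one real random process multiplied by any profile without symmetries makes the equation exponentially mixing on the whole phase space, however small the support of the profile is. Absence of symmetries is necessary and sufficient for the almost sure approximate controllability of the linearised equation. It cannot be dropped from the mixing theorem either: an odd noise may have several stationary measures.
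\end{abstract}

\tableofcontents
\setcounter{section}{-1}

\section{Introduction}

The subject of this paper is the randomly forced CGL equation on the torus $\T^3=\R^3/2\pi\Z^3$:
\begin{align}
\p_tu-(\nu+i)\Delta u+\gamma u+ic|u|^4u&=\eta(t,x),\label{cgl}\\
u(0,x)&=u_0(x),\label{ic}
\end{align}
with parameters $\nu,\gamma,c>0$. We ask which finite families of spatial profiles make it mixing. For the moment, take
\begin{equation}\label{haar}
\eta(t,x)=\sum_{l=1}^N\eta^l(t)\phi_l(x),
\end{equation}
where $N\ge1$, the profiles $\phi_l\in C^\infty(\T^3;\C)$ are linearly independent over~$\R$, and the $\eta^l$ are independent real processes, each distributed as
$$
\sum_{k\ge0}\xi_kh_0(t-k)+\sum_{j\ge1}\sum_{m\ge0}j^{-q}\xi_{jm}h_{jm}(t),\qquad q>1.
$$
The functions $h_0,h_{jm}$ form the $L^\infty$-normalised Haar system. The variables $\xi_k,\xi_{jm}$ are i.i.d., with a compactly supported Lipschitz density~$\rho$ such that $\rho(0)>0$. The values $u_k=u(k)$ form a Markov process $(u_k,\IP_u)$ in~$H^1(\T^3;\C)$.

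Call the family $\{\phi_l\}$, or its real span, \emph{asymmetric} if the relations
$$
\phi_l\circ\sigma=\omega\phi_l,\qquad l=1,\dots,N,
$$
with $\sigma$ an isometry of $\T^3$ and $|\omega|=1$, hold only for $\sigma=\mathrm{Id}$, $\omega=1$.

\begin{mta}
Let $\{\phi_l\}$ be asymmetric. Then, for all $\nu,\gamma,c>0$ and $q>1$, there is exactly one stationary measure for $(u_k,\IP_u)$ on $H^1(\T^3;\C)$, and the law of $u_k$ converges to it exponentially fast in the dual-Lipschitz metric.
\end{mta}

The closest earlier result is Theorem~A of Nersesyan~\cite{Ner}. It concerns the fourteen profiles $\chi$, $\chi\cos x_j$, $\chi\sin x_j$ and their multiples by~$i$, and it requires the cut-off $\chi\ge0$ to equal its maximum on an open set. The theorem above covers that noise for every smooth $\chi\not\equiv0$. It also reduces the number of real processes from fourteen to one. For instance, one can take $N=1$ and \emph{any} smooth $\phi_1$ for which $\{\phi_1\ne0\}$ is a small open tetrahedron with six different edge lengths.

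Our general result, Theorem~\ref{T:mix}, makes no assumption on the smooth profiles at all: exponential mixing always holds on the subspace of functions having the same symmetries as the noise. As in~\cite{Ner}, we apply the criterion of Kuksin, Nersesyan, and Shirikyan~\cite{KNS}, so the problem is to control the linearised equation. We identify the closure of its reachable set exactly (Theorem~\ref{T:lin}).

The book~\cite{KS} gives an account of mixing for randomly forced PDEs. Noises acting on a few Fourier modes were treated in~\cite{HM06,HM11,KNS}, and the study of mixing for the Navier--Stokes system with spatially localised noise was started in~\cite{Shi}. Recent work deals with localised noises for the Allen--Cahn and Navier--Stokes equations~\cite{LXZ1,LXZ2,NS26}, and with very degenerate noises for Schr\"odinger equations~\cite{CXZ,LLS}. In particular, \cite{LLS} gives geometric characterisations of cubic saturation and a saturating family of three complex profiles.

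Saturation arguments in the spirit of Agrachev and Sarychev~\cite{AS}, such as those of~\cite{KNS,Ner}, produce new directions by multiplying the profiles together. From one real profile they give only functions of that profile, which is never enough on~$\T^3$. We use instead the non-constant H\"ormander brackets. The dissipation allows us to show that they contain an algebra of differential polynomials in the solution, stable under $(f,g)\mapsto\nabla f\cdot\nabla g$. We then prove that, almost surely, this algebra can fail to distinguish a suitably chosen point from other points only because of a global symmetry. The use of shear fields in the first step is borrowed from Anders\'en--Lempert theory~\cite{AL}. The second step is guided by the correspondence between Laplacian algebras and submetries~\cite{MR,LMR}. No results of these three papers are needed.

Our second theorem shows that symmetry can really destroy uniqueness.

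\begin{mtb}
Assume that $\phi_l(-x)=-\phi_l(x)$ for all~$l$, and that the real span of $\{\phi_l\}$ contains $\phi$ and $i\phi$ for some real function $\phi\ne0$. Then there are $\nu,\gamma,c>0$ and $q>1$ for which $(u_k,\IP_u)$ has at least two stationary measures.
\end{mtb}

For example, the theorem of~\cite{Ner} becomes false if $\chi$ is even and only the sine modes are kept. The mechanism is a positive Lyapunov exponent transverse to an invariant subspace, as in~\cite{CH,BBP,HS}. We do not know whether \emph{every} symmetric family loses uniqueness for some parameters and some law of the noise. Thus asymmetry is shown to be necessary and sufficient for linearised controllability, whereas its necessity for mixing is established only for the class in Theorem~B.

Section~\ref{S:1} reduces mixing to the controllability theorem, which is proved in Section~\ref{S:2}. Section~\ref{S:3} contains the proof of Theorem~B, and Section~\ref{S:4} checks the examples mentioned above.

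\subsubsection*{Notation}

Functions on $\T^3$ are identified with periodic functions on $\R^3$. The spaces $L^2$, $H^s$, $C^\infty$ consist of complex functions but are regarded as real spaces, and $(u,v)=\Re\int_{\T^3}u\bar v$. We write $\langle u\rangle$ for the mean value of~$u$ and $\Pi_\lambda$ for the projection onto $\ker(\Delta+\lambda)$. The frequencies of $u$ are the vectors $k\in\Z^3$ with $\hat u(k)\neq0$. We set $J=[0,1]$, $J_T=[0,T]$, and
$$
L=-(\nu+i)\Delta+\gamma,\qquad B(u)=ic|u|^4u,\qquad F(u)=-Lu-B(u).
$$
For a Polish space $X$, the set $\PP(X)$ of probability measures carries the dual-Lipschitz metric
$$
\|\mu_1-\mu_2\|_L^*=\sup\Bigl\{\Bigl|\int f\,d\mu_1-\int f\,d\mu_2\Bigr|:\ \|f\|_\infty+\operatorname{Lip}f\le1\Bigr\}.
$$

\section{Exponential mixing}\label{S:1}

\subsection{Abstract criterion}

Let $H,E$ be separable Hilbert spaces, let $S:H\times E\to H$ be continuous, and let $\eta_k$ be i.i.d.\ in $E$, with a law $\ell$ of compact support~$\KK$. Suppose that $S(X\times\KK)\subset X$ for a compact set $X\subset H$. The recursion $u_k=S(u_{k-1},\eta_k)$ defines a Markov process, whose action on measures is denoted by $\mathfrak P_k^*$. Consider four hypotheses.

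\begin{description}
\item[(H$_1$)] $S$ is a $C^2$ map into a Banach space compactly embedded in~$H$, with derivatives up to order two bounded on bounded sets. As a map into~$H$, it is analytic in~$\eta$, and each $D^j_\eta S$ is continuous in $(u,\eta)$ and bounded on bounded sets.
\item[(H$_2$)] For some $\hat u\in X$, $\hat\eta\in\KK$, and $a<1$, one has $\|S(u,\hat\eta)-\hat u\|\le a\|u-\hat u\|$ on~$X$.
\item[(H$_3$)] For each $u\in X$, the operator $D_\eta S(u,\eta)$ has dense image in $H$ for $\ell$-a.e.~$\eta$.
\item[(H$_4$)] In some orthonormal basis of $E$, one has $\eta_k=\sum_jb_j\xi_{jk}e_j$, where $b_j\ne0$, $\sum b_j^2<\infty$, and the $\xi_{jk}\in[-1,1]$ are independent with Lipschitz densities.
\end{description}

\begin{theorem}[{\cite[Theorem 1.1]{KNS}}]\label{T:KNS}
If {\rm(H$_1$)--(H$_4$)} hold, then there is a unique stationary measure $\mu\in\PP(X)$, and $\|\mathfrak P_k^*\lambda-\mu\|_L^*\le Ce^{-\varkappa k}$ for some $C,\varkappa>0$, all $\lambda\in\PP(X)$, and all $k\ge0$.
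\end{theorem}

\subsection{Formulation and proof}

Let $\HH\ne\{0\}$ be a finite-dimensional \emph{real} subspace of $C^\infty$ with a basis $\{\phi_l\}$, which we declare orthonormal, and let $E=L^2(J;\HH)$. We take $\eta(t)=\eta_k(t-k+1)$ on $[k-1,k)$, where the $\eta_k$ are i.i.d.\ with law $\ell\in\PP(E)$. Let $S(u_0,\eta_1)=u(1)$ be the time-one map of \eqref{cgl},~\eqref{ic}.

\begin{definition}
The law $\ell$ is \emph{admissible} if it satisfies (H$_4$), its support $\KK$ contains~$0$, and there is $T\in(0,1)$ such that $\ell$-a.e.\ $\eta=\sum\eta^l\phi_l$ is essentially bounded and observable on~$J_T$. Observability, a notion from~\cite{KNS}, means that if $\sum a_l\eta^l=b$ a.e.\ on $J_T$, with real Lipschitz functions $a_l$ and a continuous function~$b$, then $a_l=b=0$ for all~$l$.
\end{definition}

The Haar noise \eqref{haar} is admissible; its observability is proved in \cite[Section~5.2]{KNS}.

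Let $G$ be the closed group of pairs $(\sigma,\omega)$, where $\sigma$ is an isometry of $\R^3$ and $|\omega|=1$, such that $\psi\circ\sigma=\omega\psi$ for all $\psi\in\HH$. Its orbits $Gx$ are closed periodic subsets of~$\R^3$. Put
$$
H^s_G=\{u\in H^s:\ u\circ\sigma=\omega u\text{ for all }(\sigma,\omega)\in G\},\qquad C^\infty_G=\bigcap_sH^s_G.
$$
Since the heat kernel of $\R^3$ is radial, these spaces are invariant under $e^{t\Delta}$, hence under $\Pi_\lambda$ and $e^{-tL}$. As $B$ also commutes with the symmetries, $S$ maps $H^1_G\times E$ to~$H^1_G$. Finally, let $\scH(u)=\int_{\T^3}(\frac12|\nabla u|^2+\frac c6|u|^6)$.

\begin{theorem}\label{T:mix}
For any $\HH$, any admissible $\ell$, and any $\nu,\gamma,c>0$, the process $(u_k,\IP_u)$ has a unique stationary measure $\mu\in\PP(H^1_G)$. There are $C,\varkappa>0$ such that
\begin{equation}\label{mix}
\|\mathfrak P_k^*\lambda-\mu\|_L^*\le Ce^{-\varkappa k}\Bigl(1+\int\scH\,d\lambda\Bigr),\qquad\lambda\in\PP(H_G^1),\ k\ge0.
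\end{equation}
\end{theorem}

By Proposition~\ref{P:asym}, $H^1_G=H^1$ exactly when $\HH$ is asymmetric, so Theorem~A follows. We shall use the following known facts about the equation.

\begin{description}
\item[(F1)] The map $S$ satisfies (H$_1$) with $H=H^1$. For $\eta_k\in\KK$, one has $\scH(u_k)\le Ce^{-\beta k}\scH(u_0)+C$ with $\beta>0$. There is a compact invariant set $X_0\subset H^1$, bounded in~$H^2$, that absorbs bounded sets. On it, (H$_2$) holds with $\hat u=0$, $\hat\eta=0$ for an equivalent Hilbert norm. See Theorems~4.7 and~7.4 in~\cite{KNS} and Section~1.2 in~\cite{Ner}.
\item[(F2)] Let $s\ge2$, so that $B$ is a continuous polynomial on $H^s$. For $u_0\in H^s$, the solution is smooth in $x$ for $t>0$, and $\eta\mapsto u$ is analytic from $E$ to $C(J;H^s)$. For a constant force $\psi\in\HH$, the solution $S_t^\psi(u_0)\in H^s$ is analytic in $(t,u_0,\psi)\in(0,\infty)\times H^s\times\HH$; see \cite[Section~3.4]{Hen}. By the $L^2$ energy estimate and smoothing, $S_t^0(u_0)\to0$ in $H^s$ as $t\to\infty$.
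\item[(F3)] Let $w$ be Lipschitz in time with values in every $H^s$, and let $|\p_tw-L^*w|\le C|w|$ on $[t_1,t_2]\times\T^3$. If $w$ vanishes on a non-empty open set of space-time, then $w=0$. This combines unique continuation in space (see~\cite{SS}, and~\cite{RZ} for the Carleman estimate with complex coefficients) with backward uniqueness (cf.\ \cite[Proposition~7.2]{KNS}), as in~\cite[Section~2]{Ner}.
\end{description}

\begin{proof}[Proof of Theorem~\ref{T:mix}]
Take $H=H_G^1$ and $X=S((X_0\cap H^1_G)\times\KK)$. This set is compact, invariant and absorbing in~$H$, contains~$0$, and lies in~$C_G^\infty$. Hypotheses (H$_1$) and (H$_2$) follow from (F1), (H$_3$) is Theorem~\ref{T:lin} below, and (H$_4$) is assumed. So Theorem~\ref{T:KNS} applies on~$X$.

By (F1), a trajectory issued from $u\in H$ lies in $X$ after $k_0\le C_1+C_1\log(1+\scH(u))$ steps. Hence $\|\mathfrak P^*_k\delta_u-\mu\|_L^*\le Ce^{-\varkappa(k-k_0)}$ for all $k\ge0$, and we may decrease $\varkappa$ so that $\varkappa C_1\le1$. Integration in $u$ gives \eqref{mix}, and the convergence for every $u$ gives uniqueness.
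\end{proof}

\section{Controllability of the linearised equation}\label{S:2}

\begin{theorem}\label{T:lin}
Let $\ell$ be admissible and $u_0\in C_G^\infty$. For $\ell$-a.e.\ $\eta$, the closure in $H^1$ of the image of $D_\eta S(u_0,\eta)$ equals $H_G^1$. In particular, the image is almost surely dense in $H^1$ for every $u_0\in C^\infty$ if and only if $\HH$ is asymmetric.
\end{theorem}

The image lies in $H^1_G$ by invariance. The second assertion follows from the first and Proposition~\ref{P:asym}; for the necessity, take $u_0=0$.

Fix a bounded $\eta$ that is observable on $J_T$, and let $u$ be the solution of \eqref{cgl},~\eqref{ic}. Let $h\in H_G^1$ be orthogonal in $H^1$ to the image, and let $w$ solve
$$
\p_tw=-F'(u)^*w,\qquad w(1)=(1-\Delta)h.
$$
Since $B'(u)^*w=ic(-3|u|^4w+2|u|^2u^2\bar w)$, we have $w(t)\in C_G^\infty$ for $t<1$. On~$J_T$, both $u$ and $w$ are Lipschitz with values in every $H^s$. By duality, $\int_0^1(g(t),w(t))\,dt=0$ for all $g\in E$, that is,
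\begin{equation}\label{orth}
(\psi,w(t))=0,\qquad\psi\in\HH,\ t<1.
\end{equation}
We must show that $h=0$. By (F3), it is enough to prove that $w$ vanishes on a non-empty open set, for $\eta$ outside a null set independent of~$h$.

\subsection{Lie brackets}\label{S:2.1}

For an open set $\Omega\subset\T^3$, let $\DD(\Omega)$ be the space of polynomials in $u,\bar u$ and finitely many of their derivatives, with coefficients in $C^\infty(\Omega;\C)$. Viewed as vector fields, they form a real Lie algebra under
$$
[P,Q](u)=Q'(u)P(u)-P'(u)Q(u).
$$
Functions of $x$ are constant fields. We say that $P_n\to P$ in $\DD(\Omega)$ if the orders and degrees are bounded and the coefficients converge as distributions. In that case $[P_n,Q]\to[P,Q]$ for each~$Q$. The word \emph{closed} refers to this convergence. Define
\begin{align*}
\NN&=\{P\in\DD(\T^3):\ (P(u(t)),w(t))=0\text{ for }t\in J_T\},\\
\GG&=\{P\in\NN:\ [P,\NN]\subset\NN\}.
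\end{align*}

\begin{lemma}\label{L:G}
$\GG$ is a closed Lie algebra, $\HH\subset\GG$, and $[F,\GG]\subset\GG$.
\end{lemma}

\begin{proof}
For $P\in\NN$, differentiation in time gives
$$
([F,P](u),w)+\sum_l\eta^l\,([\phi_l,P](u),w)=0\quad\text{a.e.\ on }J_T.
$$
The scalar products are Lipschitz in $t$, so observability yields $[F,P]\in\NN$ and $[\phi_l,P]\in\NN$. The lemma now follows from \eqref{orth}, the Jacobi identity, and the closedness of~$\NN$.
\end{proof}

Let $\phi\in\GG\cap C_G^\infty$ be a non-zero constant field, and let $I\subset(0,\infty)$ be an open interval meeting the range of $|\phi|^2$. Put
$$
a=|\phi|^2,\qquad\Omega=a^{-1}(I),\qquad\theta=\phi/|\phi|,\qquad\alpha=-i\bar\theta\,\nabla\theta .
$$
Here $\alpha$ is a real vector field on $\Omega$. Let $\GG_c$ consist of the elements of $\GG$ whose coefficients have compact support in~$\Omega$, and set
$$
\LL=\{P\in\DD(\Omega):\ [P,\GG_c]\subset\GG_c\}.
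$$
This is a closed Lie algebra containing the restrictions to $\Omega$ of $F$ and of all elements of~$\GG$.

On $\Omega$ we use the unknown $v=\bar\theta u=v_1\ee_1+v_2\ee_2$, where $\ee_1=1$ and $\ee_2=i$. A field $P(u)$ becomes $\bar\theta P(\theta v)$, and brackets are preserved. In particular, $F$ becomes $\Lambda_1v+i\Lambda_2v-B(v)$, with the real scalar operators
\begin{align*}
\Lambda_1&=\nu\Delta-2\alpha\cdot\nabla-\diver\alpha-\nu|\alpha|^2-\gamma,\\
\Lambda_2&=\Delta+2\nu\alpha\cdot\nabla+\nu\diver\alpha-|\alpha|^2.
\end{align*}
We identify $\slt=\slt(\R)$ with the maps $v\mapsto i\beta v+z\bar v$, where $\beta\in\R$, $z\in\C$. Let $\aA$ be the space of real scalar linear differential operators $A$ on $\Omega$ such that $AXv\in\LL$ for all $X\in\slt$. Let $\aA'$ be the space of those for which $Av\in\LL$.

\begin{lemma}\label{L:first}
In the variable $v$, we have $f(a)\ee_j\in\GG_c$ for every real $f\in C_c^\infty(I)$. Moreover, $1,a,\Lambda_2\in\aA$ and $\Lambda_1\in\aA'$, and $\LL$ contains $\ee_1$, $\ee_2$, $B$, $v_2^2\ee_1$, and~$v_1^2\ee_2$.
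\end{lemma}

\begin{proof}
Four brackets of $F$ with $\phi$ show that $\GG$ contains the linear field
$$
Mu=i(3a^2u+2a\phi^2\bar u).
$$
For a real function $g$, we have $M(g\phi)=5ia^2g\phi$ and $M(ig\phi)=-a^2g\phi$. Thus $a^{4n}\phi$ and $ia^{4n+2}\phi$ belong to $\GG$ for all $n\ge0$. By the Weierstrass theorem, $zf(a)\theta\in\GG$ for all $z\in\C$. This is the first assertion.

Now take four brackets of $F$ with $zf(a)\theta$, where $|z|=1$. In the variable~$v$, we obtain the fields $f(a)^4\,i(3v+2z^2\bar v)$, which span $f(a)^4\slt$. By closedness, $1,a\in\aA$ and $\ee_j\in\LL$.

Consequently, $\LL$ is an $\slt$-module. The three terms of $F$ are non-zero and lie, respectively, in $\R\Lambda_1v$, in $\Lambda_2\slt v$, and in the space of Hamiltonian fields of real sextic forms in $(v_1,v_2)$. These modules are irreducible, of dimensions $1$, $3$, and~$7$. As they are pairwise non-isomorphic and $F\in\LL$, all three lie in~$\LL$. The last one contains $B$, $v_2^5\ee_1$, and $v_1^5\ee_2$. Brackets with the $\ee_j$ lower the exponent~$5$ to~$2$.
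\end{proof}

\emph{Choice of $\phi$ and $I$.} If $\HH$ contains a function of non-constant modulus, we take it as~$\phi$. Otherwise, apply Lemma~\ref{L:first} to any non-zero $\phi\in\HH$. Then $\Omega=\T^3$, $\GG_c=\GG$, and $iu,Lu\in\LL$. Hence $\GG$ contains the complex span $\HH'$ of $\HH\cup\Delta\HH$. If $\HH'$ contains a function of non-constant modulus, we take it as our new~$\phi$.

If it does not, polarisation shows that $\psi\bar\phi$ is constant for each $\psi\in\HH'$, so $\HH'=\C\phi$. Since $\Delta\phi=(i\diver\alpha-|\alpha|^2)\phi$, the function $\diver\alpha$ is constant, hence zero. As $\alpha$ is locally a gradient, it is harmonic and therefore constant. Thus $\phi=ze^{ik\cdot x}$, every translation occurs in~$G$, and $C_G^\infty=\C\phi\subset\NN$. Then $w=0$ on~$J_T$, and Theorem~\ref{T:lin} is proved in this case.

From now on, $a$ is non-constant. By Sard's theorem and the compactness of the set of critical values, we can choose $I$ so that
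$$
m:=|\nabla a|^2>0\quad\text{on }\Omega\ne\varnothing.
$$
Let $\RR\subset\DD(\Omega)$ be the smallest real algebra that is stable under $\Lambda_2$ and contains $1$, $a$, $v_1$, $v_2$, and the real and imaginary parts of $\bar\theta\psi$ for $\psi\in\HH$. It is also stable under $\Gamma(p,p')=\nabla p\cdot\nabla p'$, because
\begin{equation}\label{Gamma}
2\Gamma(p,p')=\Lambda_2(pp')-p\Lambda_2p'-p'\Lambda_2p+pp'\Lambda_21.
\end{equation}
Note that $\phi$, $\Omega$, and $\RR$ do not depend on $\eta$ or $w$.

\begin{proposition}\label{P:alg}
For all $p\in\RR$, real $f\in C_c^\infty(I)$, and $z\in\C$,
$$
\bigl(zf(a)\,p(u(t))\,\theta,\,w(t)\bigr)=0,\qquad t\in J_T.
$$
\end{proposition}

\begin{proof}
{\it Step 1. Linear fields.} Up to sign, the bracket of linear fields is the commutator of the corresponding operators. Let $X=\left(\begin{smallmatrix}1&0\\0&-1\end{smallmatrix}\right)$ and $Y=\left(\begin{smallmatrix}0&1\\1&0\end{smallmatrix}\right)$. Then $[A_1X,A_2X]=[A_1,A_2]$ and $[A_1X,A_2Y]=(A_1A_2+A_2A_1)XY$. Since $\slt\subset\LL$ is simple, we get
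$$
[\aA',\aA]\subset\aA,\qquad[\aA,\aA]\subset\aA',\qquad A_1A_2+A_2A_1\in\aA\quad\text{for }A_1,A_2\in\aA.
$$
In particular, the functions in $\aA$ form a closed algebra. It contains $a$ and $2m=[[\Lambda_2,a],a]$, hence also $m^{-1}$ and all smooth functions of~$a$. The operator $Z=[\Lambda_1,a]\in\aA$ satisfies $[Z,a]=2\nu m$. Since $\nu>0$, we can define
$$
D_0=(4\nu)^{-1}(Zm^{-1}+m^{-1}Z)\in\aA,\qquad\text{and}\qquad[D_0,a]=1.
$$
Thus $a=\frac12[D_0,a^2]\in\aA'$, and the maps $\delta A=[A,a]$ and $\mu A=\frac12(D_0A+AD_0)$ preserve~$\aA$. They satisfy $\delta\mu-\mu\delta=1$. If $A\in\aA$ has order at most two, then $\delta^3A=0$, so
$$
A=\delta\bigl(\mu A-\tfrac12\mu^2\delta A+\tfrac16\mu^3\delta^2A\bigr)\in[\aA,\aA]\subset\aA'.
$$
For every such $A$, it follows that
\begin{equation}\label{gl}
(Av_j)\ee_k\in\LL,\qquad j,k\in\{1,2\}.
\end{equation}
This applies to $\Lambda_2$, $D_0$, $aD_0=\mu a-\frac12$, $m^{-1}$, and smooth functions of~$a$.

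\smallskip
{\it Step 2. A quadratic field.} By \eqref{gl}, $av_2^2\ee_1=[v_2^2\ee_1,av_1\ee_1]\in\LL$. For a real function $b$,
$$
[bv_2^2\ee_1,(Av_1)\ee_2]=A(bv_2^2)\ee_2-2bv_2(Av_1)\ee_1.
$$
Subtracting this identity for $(b,A)=(1,aD_0)$ from the one for $(b,A)=(a,D_0)$, we obtain $v_2^2\ee_2\in\LL$.

\smallskip
{\it Step 3. Shears.} Let $\RR_1$ be the space of real differential polynomials $p$ in $v_1$ alone such that $p\ee_2\in\LL$. For $p,p'\in\RR_1$, we have
$$
[p\ee_2,v_2^2\ee_2]=2pv_2\ee_2,\quad[p'\ee_2,pv_2\ee_2]=pp'\ee_2,\quad[p\ee_2,(Av_2)\ee_2]=(Ap)\ee_2.
$$
So $\RR_1$ is an algebra, contains $1$ and $v_1$, and is stable under the operators listed after~\eqref{gl}. By \eqref{Gamma}, it is stable under the derivation $D=m^{-1}\nabla a\cdot\nabla$, which satisfies $Da=1$. Taking brackets of the constant fields $\bar\theta\psi$, $\psi\in\HH$, with $v_j\ee_2$, we see that their components belong to~$\RR_1$. Finally, the definition of $\LL$ gives
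\begin{equation}\label{shear}
f(a)p\,\ee_2=[f(a)\ee_2,pv_2\ee_2]\in\GG_c,\qquad p\in\RR_1.
\end{equation}

{\it Step 4. Two components.} We store $v_2$ in a small rapid oscillation of $v_1$ and recover it with a differential operator. Let $p=p(v_1,v_2)\in\RR$, and let $n$ be an integer larger than the order of~$p$. Choose a real polynomial $Q$ such that $Q$ vanishes to order $2n$ at $0$ and $-1$, and $Q-1$ vanishes to order $2n$ at~$1$. For $R\ge1$, define on real functions
$$
K_Rg=2R^n\Re\bigl(e^{-iRa}Q(D_R)g\bigr),\qquad D_R=(iR)^{-1}D.
$$
By Step~3, $K_Rv_1\in\RR_1$, and hence $p(v_1,K_Rv_1)\in\RR_1$. By \eqref{shear}, the field $P=f(a)p(v_1,K_Rv_1)\ee_2$ belongs to~$\GG_c$.

Put $b=R^{-n}\cos(Ra)$. The linear field $\Theta v=bv_2\ee_1$ lies in $\LL$ and satisfies $\Theta^2=0$. The field $(1-\tau\Theta)P((1+\tau\Theta)v)$ is a polynomial in $\tau$ with coefficients $(\operatorname{ad}\Theta)^kP/k!$. Taking $\tau=1$, we find
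\begin{equation}\label{conj}
f(a)\,p(s,K_Rs)\,(\ee_2-b\ee_1)\in\GG_c,\qquad s=v_1+bv_2.
\end{equation}
Since $Da=1$,
$$
K_Rs=\Re\bigl(2R^ne^{-iRa}Q(D_R)v_1+Q(1+D_R)v_2+e^{-2iRa}Q(-1+D_R)v_2\bigr).
$$
Thus $s-v_1$ and $K_Rs-v_2$ are linear expressions of bounded order whose coefficients are $O(R^{k-n})$ in $C^k_{\rm loc}(\Omega)$. Letting $R\to\infty$ in \eqref{conj}, we get $f(a)p\,\ee_2\in\GG$. Steps 2--4 with the indices interchanged give $f(a)p\,\ee_1\in\GG$. Since $\GG\subset\NN$, the proposition follows.
\end{proof}

\subsection{Separation of points}

Let $\EE$ be the real span of the trigonometric polynomials $\Pi_\lambda\psi$, where $\psi\in\HH$ and $\lambda\ge0$. Let $\mathcal I\subset\Z^3$ be the set of all frequencies of functions in~$\HH$, let $V\subset\R^3$ be the span of $\mathcal I-\mathcal I$, and put $W=V^\perp$ and $r=\dim V$. Since $a$ is non-constant, $r\ge1$. For asymmetric $\HH$, simply $V=\R^3$.

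For $\zeta\in W$ and $k\in\mathcal I$, the pair $(x\mapsto x+\zeta,\,e^{ik\cdot\zeta})$ belongs to~$G$. In particular, the $W$-component of $\alpha$ is constant. If $g\in C^\infty_G$ and $p\in\RR$, then $p(g)$ is $G$-invariant, because $a$, $\alpha$, $\bar\theta g$, and $\bar\theta\psi$ are. Hence $\nabla p(g)$ takes values in~$V$.

\begin{lemma}\label{L:transfer}
Let $u_*\in C^\infty$ and $\tau>0$, and let $\Phi$ be a continuous homogeneous polynomial on some $H^s$, $s\ge2$. Suppose that $\Phi(u(t))=0$ for $0<t<\tau$ whenever $u$ solves \eqref{cgl} with $u(0)=u_*$ and $\eta\in L^2(J_\tau;\HH)$. Then $\Phi=0$ on~$\EE$.
\end{lemma}

\begin{proof}
For $\psi_j\in\HH$ and $\varepsilon>0$, the function
$$
(t_0,\dots,t_n)\mapsto\Phi\bigl(S_{t_n}^{\varepsilon\psi_n}\circ\dots\circ S_{t_1}^{\varepsilon\psi_1}\circ S_{t_0}^0(u_*)\bigr)
$$
is analytic on $(0,\infty)^{n+1}$ and vanishes when $\sum t_j<\tau$. So it vanishes identically. Let $t_0\to\infty$, divide by $\varepsilon^{\deg\Phi}$, and let $\varepsilon\to0$. We find that $\Phi$ vanishes on the vector space of integrals $\int_0^\infty e^{-tL}g(t)\,dt$, where $g$ is a compactly supported $\HH$-valued step function. The closure of this space contains
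$$
e^{2\pi n\gamma}e^{-2\pi nL}\psi=(e^{2\pi\nu\Delta})^n\psi,\qquad n\ge0,\ \psi\in\HH.
$$
Each $\Pi_\lambda$ is a norm limit of real polynomials in the compact self-adjoint operator $e^{2\pi\nu\Delta}$. Hence the closure contains~$\EE$.
\end{proof}

A \emph{word} is an expression obtained from $|u|^2=v_1^2+v_2^2$ by finitely many products and applications of~$\Gamma$. Words are homogeneous, are defined on all of~$\R^3$, and belong to~$\RR$. For any smooth $g$, any isometry $\sigma$, and $|\omega|=1$, a word $p$ satisfies
\begin{equation}\label{equiv}
p(\bar\omega\,g\circ\sigma)=p(g)\circ\sigma.
\end{equation}

\begin{lemma}\label{L:rank}
There are words $p_1,\dots,p_r$, a function $g\in\EE$, and a point $x_0\in\Omega$ such that $\gd:=\det(\Gamma(p_j,p_k))$ satisfies $\gd(g)(x_0)\ne0$.
\end{lemma}

\begin{proof}
Choose a finite subset of $\mathcal I$ whose differences span $V$, and $g\in\EE$ having all its elements as frequencies. Then the frequencies of $|g|^2$ span~$V$. Indeed, suppose that $\zeta$ is orthogonal to them, and group the Fourier terms of $g$ by the value of $k\cdot\zeta$. The top group times the conjugate of the bottom group is non-zero, and no other term of $|g|^2$ can cancel it. So the two extreme values coincide, and $\zeta\perp V$.

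Evaluate all words at $g$, and let $r'$ be the maximal dimension of the span of their gradients at a point. Then $1\le r'\le r$. Choose words $p_1,\dots,p_{r'}$ whose Gram determinant $\gd$ is non-zero on a small ball. There, by maximality, each $\Gamma(p_j,p_k)$ is a function of $(p_1,\dots,p_{r'})$. So this map is a Riemannian submersion for a suitable metric on its image. By~\cite{ON}, a geodesic that is orthogonal to the fibres of a Riemannian submersion at one point remains orthogonal to them.

Let $M(x)$ be $\gd(x)$ times the orthogonal projection onto $\{\nabla p_1(x),\dots,\nabla p_{r'}(x)\}^\perp$. It extends to a symmetric matrix of trigonometric polynomials. For each $j$, we have shown that
$$
M\bigl(x+t\nabla p_j(x)\bigr)\nabla p_j(x)=0
$$
for $x$ in the ball and small $t$. By analyticity, this holds for all $x$ and~$t$. Put $\xi=\nabla p_j(x)$ and $Q=\nabla^2p_j(x)$, and differentiate in $x$ along a vector $\zeta$:
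\begin{equation}\label{ap}
(\p_\zeta M)(x+t\xi)\,\xi+t\,(\p_{Q\zeta}M)(x+t\xi)\,\xi+M(x+t\xi)\,Q\zeta=0.
\end{equation}
The first and third terms are bounded in $t$. Thus $(\p_{Q\zeta}M)(x+t\xi)\xi$ tends to zero as $t\to\infty$. Being a finite sum of exponentials $e^{i\beta t}$, $\beta\in\R$, it vanishes identically. Now \eqref{ap} at $t=0$, with $Q\zeta$ in place of~$\zeta$, gives $MQ^2=0$. Hence $(MQ)(MQ)^\top=0$, and $MQ=0$.

So the derivatives of each $\nabla p_j$ lie in the span of $\nabla p_1,\dots,\nabla p_{r'}$, and this span is constant on the ball. It contains $\nabla|g|^2(x)$ for $x$ in the ball, hence for all $x$ by analyticity. Therefore it contains $V$, and $r'=r$. Finally, the non-zero trigonometric polynomial $\gd(g)$ cannot vanish on all of~$\Omega$.
\end{proof}

We fix $\mathbf p=(p_1,\dots,p_r)$, $\gd$, and $x_0\in\R^3$ as in the lemma. Two points $x,y\in\Omega$ are \emph{twins} for $g\in C_G^\infty$ if $p(g)(x)=p(g)(y)$ for all $p\in\RR$. We write $f_1\equiv f_2$ if $f_1$ and $f_2$ have the same Taylor series at~$x_0$.

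\begin{lemma}\label{L:jets}
Let $g\in C_G^\infty$ satisfy $\gd(g)(x_0)\ne0$, and let $y$ be a twin of $x_0$ for~$g$. Define a matrix $O$, a map $\sigma$, and a number $\omega$ by
\begin{equation}\label{sigma}
\begin{gathered}
O\,\nabla p_j(g)(x_0)=\nabla p_j(g)(y),\qquad O|_W=\mathrm{Id},\\
\sigma(x)=y+O(x-x_0),\qquad\omega=\theta(y)/\theta(x_0).
\end{gathered}
\end{equation}
Then $\sigma$ is an isometry, $g\circ\sigma\equiv\omega g$, and $\psi\circ\sigma\equiv\omega\psi$ for all $\psi\in\HH$.
\end{lemma}

\begin{proof}
We evaluate all elements of $\RR$ at $g$. Since $\gd(y)=\gd(x_0)\neq0$, the map $\mathbf p$ gives coordinates on $\R^3/W$ near both points. Let $\tau$ be the local diffeomorphism of $V\oplus W$ that takes $x_0$ to $y$, satisfies $\mathbf p\circ\tau=\mathbf p$, and acts on the $W$-component by a translation. If $(\gamma_{jk})$ is the inverse of the matrix $(\Gamma(p_j,p_k))$, then
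$$
\p/\p p_j=\sum_k\gamma_{jk}\,\Gamma(p_k,\cdot\,).
$$
These operators preserve the algebra $\RR[\gd^{-1}]$, whose elements take equal values at $x_0$ and~$y$. Hence
\begin{equation}\label{jets}
p\circ\tau\equiv p,\qquad p\in\RR.
\end{equation}
For $p=\Gamma(p_j,p_k)$, this gives $\p_j\tau\cdot\p_k\tau\equiv\delta_{jk}$. The Taylor series of $\p_i\p_j\tau\cdot\p_k\tau$ is then symmetric in $i,j$ and antisymmetric in $j,k$, so it is zero. Thus $\tau$ has the Taylor series of an isometry. By $\mathbf p\circ\tau=\mathbf p$, this isometry is~$\sigma$.

Now apply \eqref{jets} to $\Lambda_2p_j-p_j\Lambda_21=\Delta p_j+2\nu\alpha\cdot\nabla p_j$. As $\Delta$ commutes with~$\sigma$, we get $(O^\top\alpha\circ\sigma-\alpha)\cdot\nabla p_j\equiv0$. Since the $W$-component of $\alpha$ is constant, $O^\top\alpha\circ\sigma\equiv\alpha$. This means that $\nabla(\bar\theta\,(\theta\circ\sigma))\equiv0$, so $\theta\circ\sigma\equiv\omega\theta$. It remains to apply \eqref{jets} to the components of $\bar\theta g$ and~$\bar\theta\psi$.
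\end{proof}

The symmetry given by Lemma~\ref{L:jets} is only formal, and it depends on the solution. The next lemma will let us exclude it by using the randomness.

\begin{lemma}\label{L:flat}
If $\Phi$ is a $C^\infty$ function on an open subset of $E$, then all derivatives of $\Phi$ vanish at $\ell$-a.e.\ zero of~$\Phi$. In particular, a non-zero analytic function on $E$ is non-zero $\ell$-a.e.
\end{lemma}

\begin{proof}
The set $\{\Phi=0,\ \p_{e_j}\Phi\ne0\}$ meets each line parallel to $e_j$ in an at most countable set. It is $\ell$-null by (H$_4$) and Fubini's theorem. Apply this to all iterated partial derivatives of $\Phi$ along the basis~$\{e_j\}$.
\end{proof}

\begin{proposition}\label{P:sep}
Let $u_0\in C_G^\infty$. For $\ell$-a.e.\ $\eta$, there is $t_0\in(0,T)$ such that $\gd(u(t_0))(x_0)\ne0$ and all twins of $x_0$ for $u(t_0)$ lie in~$Gx_0$.
\end{proposition}

\begin{proof}
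We write $\mathbf p(t,x)=\mathbf p(u(t))(x)$, and similarly for $\gd$. By Lemmas~\ref{L:transfer} and~\ref{L:rank}, there is $t_*\in(0,T)$ for which the analytic function $\eta\mapsto\gd(t_*,x_0)$ is not identically zero. By Lemma~\ref{L:flat}, it is non-zero almost surely. Call $\eta$ \emph{bad} if it is bounded, $\gd(t_*,x_0)\ne0$, and the conclusion fails. We must show that the bad $\eta$ lie in a null set.

\smallskip
{\it Step 1. A twin moving on a Lipschitz curve.} Let $\eta$ be bad. For every $t$ near~$t_*$, the point $x_0$ has a twin outside $Gx_0$. After a translation along $W$, it lies in the open subset
$$
Y=\bigl((x_0+V)\cap\Omega\bigr)\setminus Gx_0
$$
of $x_0+V$. At such a twin $y$, we have $\mathbf p(t,y)=\mathbf p(t,x_0)$ and $\gd(t,y)\ne0$. By the implicit function theorem, these pairs $(t,y)$ are covered by countably many graphs of $Y$-valued Lipschitz functions on compact intervals. For each graph, the set of times at which it gives a twin is closed. By Baire's theorem, there are rationals $0<t_1<t_2<T$ and a Lipschitz curve $y:[t_1,t_2]\to Y$ such that $\gd(t,x_0)\neq0$ and $y(t)$ is a twin of $x_0$ for $u(t)$, for all $t\in[t_1,t_2]$.

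\smallskip
{\it Step 2. The twin does not move.} Let $O(t),\sigma_t,\omega(t)$ be given by \eqref{sigma} with $g=u(t)$. They are Lipschitz in~$t$. By Lemma~\ref{L:jets} and Eq.~\eqref{cgl}, $(\p_tu)\circ\sigma_t\equiv\omega(t)\p_tu$ for a.e.~$t$. Applying \eqref{equiv} to $u+\varepsilon\p_tu$ and differentiating in~$\varepsilon$, we get
\begin{equation}\label{dt}
(\p_t\mathbf p)\circ\sigma_t\equiv\p_t\mathbf p.
\end{equation}
Differentiate $\mathbf p(t,y(t))=\mathbf p(t,x_0)$ in time. By \eqref{dt}, $\nabla p_j(t,y)\cdot\dot y=0$ for all~$j$, so $\dot y=0$. Next, differentiate $\nabla p_j(t,y)=O(t)\nabla p_j(t,x_0)$. By \eqref{dt} again, $\dot O\,\nabla p_j(t,x_0)=0$, so $\dot O=0$. Therefore
\begin{equation}\label{persist}
u(t)\circ\sigma\equiv\omega u(t),\qquad t_1\le t\le t_2,
\end{equation}
where the isometry $\sigma$ and the number $\omega$ are given by \eqref{sigma} with $g=u(t_1)$.

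\smallskip
{\it Step 3. Varying the noise after $t_1$.} Fix rationals $t_1<t_2$. Consider the pairs $(\eta|_{J_{t_1}},y)\in L^2(J_{t_1};\HH)\times Y$ for which
$$
\mathbf p(t_1,y)=\mathbf p(t_1,x_0),\qquad\gd(t_1,y)\,\gd(t_1,x_0)\ne0.
$$
By the implicit function theorem and separability, they form a countable union of graphs of $C^\infty$ functions $y=y(\eta|_{J_{t_1}})$ on open sets. On each graph, \eqref{sigma} with $g=u(t_1)$ defines an affine map $\sigma_\eta$ and a number~$\omega_\eta$. Both are smooth in $\eta$ and depend only on $\eta|_{J_{t_1}}$. For rational $t\in[t_1,t_2]$ and multi-indices $\beta$, consider the smooth functions
$$
\Phi_{t,\beta}(\eta)=\p_x^\beta\bigl(u(t)\circ\sigma_\eta-\omega_\eta u(t)\bigr)(x_0).
$$
Over all choices of $t_1,t_2$, the graph, $t$, and $\beta$, there are countably many such functions. Let $E_0$ be the union of the null sets that Lemma~\ref{L:flat} gives for them.

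Suppose that some $\eta_*\notin E_0$ is bad. By \eqref{persist}, for some $t_1,t_2$ and some graph, $\sigma=\sigma_{\eta_*}$ is an isometry and every $\Phi_{t,\beta}$ vanishes at~$\eta_*$. As $\eta_*\notin E_0$, they vanish there to infinite order. On the affine space $\{\eta:\eta=\eta_*\text{ on }J_{t_1}\}$, the pair $(\sigma_\eta,\omega_\eta)=(\sigma,\omega)$ is constant. So the $\Phi_{t,\beta}$ are analytic on this space, and hence identically zero on it.

Lemma~\ref{L:transfer}, applied with $u_*=u(t_1)$ to the functionals $g\mapsto\p^\beta(g\circ\sigma-\omega g)(x_0)$, now gives $g\circ\sigma\equiv\omega g$ for all $g\in\EE$. These functions are analytic, so $g\circ\sigma=\omega g$ on~$\R^3$. Summing the series $\psi=\sum_\lambda\Pi_\lambda\psi$ for $\psi\in\HH$, we conclude that $(\sigma,\omega)\in G$. This contradicts $\sigma(x_0)\in Y$.
\end{proof}

\subsection{Proof of Theorem~\ref{T:lin}}

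Let $\eta$ be bounded and observable, and let $t_0$ be as in Proposition~\ref{P:sep}. We claim that there is $\delta>0$ with the following property: if $|t-t_0|<\delta$ and $\dist(x,Gx_0)<\delta$, then all twins of $x$ for $u(t)$ lie in~$Gx$.

Otherwise, by $G$-invariance, there are $t_n\to t_0$, $x_n\to x_0$, and twins $y_n\notin Gx_n$ of $x_n$ for~$u(t_n)$. By periodicity, we may assume that $y_n\to y$. Since $a(y)=a(x_0)$, the point $y$ lies in~$\Omega$, and it is a twin of $x_0$ for~$u(t_0)$. So $y\in Gx_0$, and after applying an element of $G$ to the $y_n$, we may assume that $y=x_0$. As $\gd(u(t_0))(x_0)\ne0$, the maps $\mathbf p(u(t_n))$ are injective modulo $W$ on a fixed neighbourhood of $x_0$ for large~$n$. Then $y_n\in x_n+W\subset Gx_n$, a contradiction.

Put $\kappa=\max(\delta-\dist(\cdot,Gx_0),0)$, and take $0\le f\in C_c^\infty(I)$ with $f(a(x_0))>0$. Let $|t-t_0|<\delta$. The continuous function $\kappa\bar\theta w(t)$ on $\Omega$ is $G$-invariant, so by the claim it takes equal values at any two twins. By the Stone--Weierstrass theorem, on the compact set $\operatorname{supp}f(a)\subset\T^3$ it is a uniform limit of functions $p(u(t))+ip'(u(t))$ with $p,p'\in\RR$. Proposition~\ref{P:alg} gives
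$$
\int_{\T^3}f(a)\,\kappa\,|w(t)|^2\,dx=0.
$$
Thus $w$ vanishes near $(t_0,x_0)$. By (F3), $w(t)=0$ for all $t<1$, and so $h=0$.\qed

\section{Non-uniqueness for odd noises}\label{S:3}

For large $\nu$, the mean value of the solution follows a planar random ODE. We show that its equilibrium at zero is unstable when $\gamma$ is small.

\begin{proof}[Proof of Theorem B]
Take $c=\nu^4$, and put $U=\nu u$ and $b(U)=i|U|^4U$. Then
$$
\p_tU+LU+b(U)=\nu\eta.
$$
Let $\eta^0$ be the part of $\eta$ made of the Haar functions $h_0$ and $h_{1m}$. It is a bounded step function with fixed jump times, and it does not depend on~$q$. Moreover, $\eta-\eta^0\to0$ uniformly as $q\to\infty$. Set $\zeta=(-\Delta)^{-1}\eta^0$, which is odd in~$x$. Below, $\|\cdot\|$ is the $H^2$ norm and the constants $C$ do not depend on $\nu,q\ge2$. The symbol $o(1)$ refers to $\nu,q\to\infty$, uniformly in the noise and the initial data considered.

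\smallskip
{\it Step 1. Choice of $\gamma$.} The resolving operators $M_k$ over $[k-1,k]$ of the equation
$$
\dot z=-\langle b'(\zeta)\rangle z=-i\bigl(3\langle|\zeta|^4\rangle z+2\langle|\zeta|^2\zeta^2\rangle\bar z\bigr),\qquad z\in\C,
$$
are bounded i.i.d.\ matrices in $SL_2(\R)$. Since $\rho(0)>0$, the support of the law of $\eta^0|_J$ contains all small constant complex multiples of~$\phi$. So the support of the law of $M_1$ contains $\exp(sX_\omega)$ for small $s\ge0$ and $|\omega|=1$, where $X_\omega z=-i(3z+2\omega\bar z)$. These matrices generate $SL_2(\R)$. By Furstenberg's theorem, in the form given in \cite[Part~A, Chapters II and~III]{BL}, $n^{-1}\E\log|M_n\cdots M_1z|$ converges to a positive constant, uniformly in $|z|=1$. Fix $n$ such that
\begin{equation}\label{furst}
\E\log|M_n\cdots M_1z|\ge\log|z|+3,\qquad z\ne0,
\end{equation}
and set $\gamma=1/n$.

\smallskip
{\it Step 2. A bounded invariant set.} Consider the ODE
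\begin{equation}\label{ode}
\dot z=-\gamma z-\langle b(z+\zeta)\rangle.
\end{equation}
Between the jumps of $\zeta$, the function $\mathsf h=\langle|z+\zeta|^6\rangle$ satisfies $\dot{\mathsf h}\le-6\gamma\mathsf h+C\mathsf h^{5/6}$. Also, $|\mathsf h^{1/6}-|z||\le C$. Hence $|z(t)|\le e^{-\gamma t}|z(0)|+C_0$ on~$J$. Fix $R$ with $e^{-\gamma}R+C_0\le R-1$, and $K$ with $\|\eta(t)\|\le K-1$ for all $q\ge2$.

Write $U=z+y$, where $z=\langle U\rangle$, and suppose that $|z(0)|\le R$ and $\|y(0)\|\le K$. On functions of zero mean, $e^{-tL}$ has norm at most $e^{-\nu t}$, and $\nu L^{-1}\to(-\Delta)^{-1}$ in norm. Also, $\nu\int_0^te^{-sL}ds=\nu L^{-1}(1-e^{-tL})$. As long as $t\le1$, $|z|\le2R$, and $\|y\|\le2K$, the Duhamel formula therefore gives
\begin{equation}\label{slave}
\|y(t)\|\le e^{-\nu t}K+K-1+C\nu^{-1},\qquad\int_0^t\|y-\zeta\|\,ds=o(1).
\end{equation}
By Gronwall's inequality, $z$ differs by $o(1)$ from the solution of \eqref{ode} with the same initial value. So, for large $\nu$ and~$q$, these bounds hold on all of~$J$, and $|z(1)|\le R$, $\|y(1)\|\le K$.

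\smallskip
{\it Step 3. An invariant cone.} Let $U^+=z+y^+$ and $U^-$ be the even and odd parts of~$U$. The noise does not enter the equation for $U^+$, and the even part of $b(U)$ is
$$
\tfrac12\bigl(b(U^-+U^+)-b(U^--U^+)\bigr)=b'(U^-)U^++O(\|U^+\|^2).
$$
Consequently,
$$
|\dot z|\le C(|z|+\|y^+\|),\qquad\tfrac d{dt}\|y^+\|\le-\nu\|y^+\|+C(|z|+\|y^+\|).
$$
For large $\nu$, these inequalities preserve the condition $\|y^+\|\le\nu^{-1/2}|z|$. Thus
$$
\mathcal X=\{U:\ |z|\le R,\ \|y\|\le K,\ \|y^+\|\le\nu^{-1/2}|z|\}
$$
is a compact subset of $H^1$, invariant for the discrete-time process. Along trajectories issued from it, $|\dot z|\le C|z|$ and
$$
\dot z=-\gamma z-\langle b'(\zeta)\rangle z+O\bigl((\|y-\zeta\|+\nu^{-1/2}+|z|)\,|z|\bigr).
$$
Put $z_k=z(k)$. If $0<|z_0|<\delta$, then \eqref{slave} and Gronwall's inequality give
$$
|z_n-e^{-1}M_n\cdots M_1z_0|\le(C\delta+o(1))|z_0|.
$$
The matrices $M_k^{-1}$ are bounded. So we can fix $\delta$ small and $\nu,q$ large such that $|z_n|\ge e^{-2}|M_n\cdots M_1z_0|$. By \eqref{furst}, $\E\log|z_n|\ge\log|z_0|+1$ for $0<|z_0|<\delta$. For every initial point in $\mathcal X$ with $z_0\ne0$, we have $\log|z_n|\ge\log|z_0|-C$.

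\smallskip
{\it Step 4. Conclusion.} Start from $U(0)=1\in\mathcal X$. By Step~3 and the Markov property,
$$
\log R\ge\E\log|z_{kn}|\ge k-(1+C)\sum_{j<k}\IP\{|z_{jn}|\ge\delta\}.
$$
Thus the Ces\`aro averages of the laws of $U(j)$, $0\le j<kn$, give the closed set $\{|z|\ge\delta\}$ a mass bounded away from zero as $k\to\infty$. Any weak limit point is a stationary measure that charges this set. On the other hand, the stationary measure of Theorem~\ref{T:mix} is carried by odd functions, for which $z=0$.
\end{proof}

\section{Examples of asymmetric subspaces}\label{S:4}

The group $G$ was defined with isometries of $\R^3$, but asymmetry involves only those of~$\T^3$. We first check that the two notions agree.

\begin{proposition}\label{P:asym}
We have $H_G^1=H^1$ if and only if $\HH$ is asymmetric.
\end{proposition}

\begin{proof}
If $H^1_G=H^1$, testing a symmetry on $1$ and $e^{ix_j}$ shows that it is trivial on~$\T^3$. Conversely, let $\HH$ be asymmetric, let $(\sigma,\omega)\in G$, and let $O$ be the linear part of~$\sigma$. For $l\in2\pi\Z^3$ and $\psi\in\HH$,
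$$
\psi(\sigma(x)+Ol)=\omega\psi(x+l)=\psi(\sigma(x)).
$$
By asymmetry, $Ol\in2\pi\Z^3$. So $O$ is an integer orthogonal matrix, and $\sigma$ induces an isometry of~$\T^3$. By asymmetry again, $\sigma$ is a lattice translation and $\omega=1$.
\end{proof}

\begin{proposition}
The space $\HH$ is asymmetric in each of the following cases.
\begin{enumerate}
\item[\rm(i)] It contains $\chi$, $\chi\cos x_j$, and $\chi\sin x_j$, $j=1,2,3$, for some $\chi$ that is not identically zero.
\item[\rm(ii)] It contains a function $\phi$ for which $\{\phi\ne0\}$ is an open tetrahedron of diameter less than $1$ with six different edge lengths.
\end{enumerate}
\end{proposition}

\begin{proof}
Let $(\sigma,\omega)$ be a symmetry on $\T^3$. In case (i), $e^{ix_j}\circ\sigma=e^{ix_j}$ on the open set $\{\chi\ne0\}$, so $\sigma=\mathrm{Id}$. In case (ii), a lift of $\sigma$ maps the tetrahedron onto itself. It preserves each edge, hence fixes each vertex, so again $\sigma=\mathrm{Id}$. In both cases $\omega=1$ follows.
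\end{proof}

\end{document}
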